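# Free actions of non-amenable groups on compact Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantat, Paris-Romaskevich and Xie proved that a compact Kähler manifold of dimension at most three with a free action of a non-amenable group is a three-dimensional torus. We determine the structure of the fourfolds with such an action. In every dimension, we show that such an action forces a holomorphic form of odd degree at most $\dim M-2$, and that when $c_1(M)=0$ the freeness comes from the torus factor. We also construct a free action of a non-abelian free group on a simply connected projective sevenfold. The main tool is a bound for the multiplicities of the extremal eigenvalues of an automorphism on $H^{p,q}$.

## 1. Introduction

Manifolds are connected and actions are holomorphic. An action is *free* if all point stabilizers are trivial. The best previous result on our problem is the following.

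**Theorem CPX** (Cantat, Paris-Romaskevich, Xie [CPX]). *If a non-amenable group acts freely on a compact Kähler manifold $M$ of dimension at most $3$, then $M$ is a three-dimensional torus. Such actions exist on $E^3$ for every elliptic curve $E$.*

To my knowledge, no classification was known in dimension at least four. The proof in [CPX] excludes Calabi–Yau threefolds by using that the automorphism group acts on their odd cohomology through a finite group. That argument is special to dimension three.

Our first result settles dimension four.

**Theorem A.** *Let a non-amenable group act freely on a compact Kähler fourfold $M$. Then exactly one of the following holds, where $T$ denotes a torus isogenous to the cube of an elliptic curve.*

1. *$\kappa(M)=-\infty$, and $M$ is a holomorphic $\mathbf P^1$-bundle over $T$.*
2. *$\kappa(M)=0$, and a finite étale cover of $M$ is a torus.*
3. *$\kappa(M)=1$, and a finite étale cover of $M$ is a principal $T$-bundle over a curve of genus at least $2$.*

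All three cases occur: take the product of $E^3$ with a curve. The key step in the proof holds in every dimension.

**Theorem B.** *Let $X$ be a compact Kähler manifold of dimension $n$ with $H^0(X,\Omega^j_X)=0$ for all odd $j\le n-2$. Then every automorphism of $X$ of positive entropy has a periodic point, and no non-amenable group acts freely on $X$.*

This applies to strict Calabi–Yau manifolds of every dimension. For those of odd dimension, $\chi(\mathcal O_X)=0$, and the Lefschetz formula for $\mathcal O_X$ does not produce periodic points.

Let $(\mathrm{NV}_d)$ denote the non-vanishing conjecture in dimension $d$: a non-uniruled compact Kähler manifold of dimension $d$ has $\kappa\ge0$.

**Theorem C.** *Let a non-amenable group $\Gamma$ act freely on a compact Kähler manifold $M$ of dimension $n$.*

1. *Suppose $c_1(M)=0$ in $H^2(M,\mathbf R)$. Let $A\times S\to M$ be a Beauville–Bogomolov cover, with $A$ a torus and $S$ simply connected. Then some non-abelian free subgroup of $\Gamma$ lifts to a diagonal action on $A\times S$ that is free on $A$. In particular $\dim A\ge3$.*
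2. *Suppose that $K_M$ is semiample, or that $(\mathrm{NV}_d)$ holds for $5\le d\le n$. Then some non-abelian free subgroup $\Gamma_0\subset\Gamma$ preserves a compact complex submanifold $Z\subset M$ with the following property. The action lifts to a finite étale cover $Z'$ of $Z$, and there is an equivariant holomorphic submersion $Z'\to A$, with simply connected fibres, onto a torus on which $\Gamma_0$ acts freely.*

The second alternative in C(2) is the only conditional statement in this paper. If $M$ is projective, it uses non-vanishing only for projective manifolds. Passing to a submanifold cannot be avoided in general:

**Theorem D.** *A non-abelian free group acts freely on some simply connected smooth projective variety of dimension $7$.*

Theorem B also applies to *wild* automorphisms, those with no non-empty proper invariant analytic subset. Oguiso and Zhang [OZ] conjectured that they have zero entropy. For compact Kähler manifolds, Jia and Wang [JW], extending [OZ], proved this in dimension at most $3$, and in dimension $4$ when $\kappa\ge0$ or $h^{1,0}\ne1,2$.

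**Corollary E.** *In every dimension, a wild automorphism of a compact Kähler manifold with $\kappa\ge0$ has zero entropy.*

## 2. Extremal eigenvalues and holomorphic forms

Let $(X,\omega)$ be a compact Kähler manifold of dimension $n$, and let $f\in\operatorname{Aut}(X)$. The dynamical degree $d_p$ is the spectral radius of $f^*$ on $H^{p,p}(X)$. We use the following standard facts (see [D1, DS]).

- We have $d_0=d_n=1$, and $p\mapsto\log d_p$ is concave.
- The entropy of $f$ is $\max_p\log d_p$ (Gromov–Yomdin).
- The spectral radius of $f^*$ on $H^{p,q}(X)$ is at most $\sqrt{d_pd_q}$ (Dinh's inequality).

**Proposition 2.1.** *Suppose $1\le k\le n-1$ and $d_k^2>d_{k-1}d_{k+1}$. For $k\le q\le n$, let $V\subset H^{k,q}(X)$ be the sum of the generalized eigenspaces of $f^*$ for the eigenvalues of modulus $\sqrt{d_kd_q}$. Then*
$$\dim V\le h^{0,q-k}(X).$$

The proof compares the Hodge norms of the metrics $(f^N)^*\omega+t\omega$ as $t$ varies.

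### A monotonicity lemma

For a Kähler form $\Omega$ and a class $u$, let $\|u\|_\Omega$ be the $L^2$ norm of the $\Omega$-harmonic representative of $u$. It is the least $L^2$ norm of a closed representative. These norms on $H^{p,q}$ and $H^{n-p,n-q}$ are dual for the pairing $\int u\wedge v$.

Let $\alpha$ be a second Kähler form. At a given point, choose a coframe in which
$$\omega=\sqrt{-1}\sum e_i\wedge\bar e_i,\qquad \alpha=\sqrt{-1}\sum\mu_i\,e_i\wedge\bar e_i .$$
For $R\subset\{1,\dots,n\}$, put $\mu_R=\prod_{i\in R}\mu_i$ and $P_R(t)=\prod_{i\in R}(\mu_i+t)$. If $w=\sum w_{IJ}\,e_I\wedge\bar e_J$ and $\Omega=\alpha+t\omega$ with $t>0$, then
$$|w|_\Omega^2\,\frac{dV_\Omega}{dV_\omega}
=\sum_{I,J}|w_{IJ}|^2\frac{P_{I^c}(t)}{P_J(t)}
=\sum_{I,J}|w_{IJ}|^2\frac{P_{(I\cup J)^c}(t)}{P_{I\cap J}(t)}.\tag{1}$$

Fix $k\le q$, and define positive definite Hermitian forms on $H^{k,q}(X)$ by
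$$\Phi_t(u)=t^{q-n}\|u\|^2_{\alpha+t\omega}.$$

**Lemma 2.2.** *Put $\delta=1/(4(2^n+1))$. For every $t>0$ we have $\Phi_{2t}\le\Phi_t$. Moreover, $\Phi_{2t}\le(1-\delta)\Phi_t$ on a subspace, depending on $t$, of codimension at most $h^{0,q-k}(X)$.*

*Proof.* Let $h$ be the harmonic representative of $u$ for $\Omega=\alpha+t\omega$. Let $m_{IJ}$ be $t^{q-n}$ times the $(I,J)$ term of (1) for $w=h$. Using $h$ as a representative for $\alpha+2t\omega$ as well, we get
$$\Phi_t(u)=\int\sum m_{IJ}\,dV_\omega,\qquad \Phi_{2t}(u)\le\int\sum r_{IJ}\,m_{IJ}\,dV_\omega,$$
where
$$r_{IJ}=2^{q-n}\,\frac{\prod_{i\notin I\cup J}\rho_i}{\prod_{i\in I\cap J}\rho_i},\qquad \rho_i=\frac{\mu_i+2t}{\mu_i+t}\in(1,2).$$
Both integrands are independent of the coframe. The numerator of $r_{IJ}$ has at most $n-q$ factors, so $r_{IJ}\le1$. This proves the first assertion.

Work at a fixed point, and let $S=\{i:\mu_i>t\}$. Thus $\rho_i<3/2$ exactly when $i\in S$. Call $(I,J)$ *good* if $I\subset S\subset J$, and *bad* otherwise. Every bad pair has $r_{IJ}\le3/4$:

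- if $I\not\subset J$, the numerator has at most $n-q-1$ factors, so $r_{IJ}\le1/2$;
- if $I\subset J$ and $I\not\subset S$, a factor of the denominator is at least $3/2$, so $r_{IJ}\le2/3$;
- if $I\subset J$ and $S\not\subset J$, a factor of the numerator is less than $3/2$, so $r_{IJ}\le3/4$.

Let $\Lambda$ be the adjoint of multiplication by $\Omega$. By the Kähler identities, $\Lambda^kh$ is a harmonic form of type $(0,q-k)$. The condition $\Lambda^kh=0$ therefore defines a subspace of $H^{k,q}(X)$ of codimension at most $h^{0,q-k}$. Suppose $u$ lies in it.

Let $\tilde h_{IJ}$ be the coefficients of $h$ in the $\Omega$-unitary coframe $(\mu_i+t)^{1/2}e_i$. Then $m_{IJ}=c\,|\tilde h_{IJ}|^2$, with $c>0$ independent of $(I,J)$. The equation $\Lambda^kh=0$ says that for every set $K$ of size $q-k$,
$$\sum_{|I|=k,\ I\cap K=\emptyset}\pm\,\tilde h_{I,\,I\cup K}=0 .$$
Each relation has at most $2^n$ terms. At most one of them is good, since a good term must have $I=S\setminus K$. Every good pair occurs in some relation, and different relations involve disjoint sets of pairs. By Cauchy–Schwarz,
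$$\sum_{\rm good}m_{IJ}\le2^n\sum_{\rm bad}m_{IJ}.$$
Hence, at every point,
$$\sum r_{IJ}m_{IJ}\le\sum m_{IJ}-\tfrac14\sum_{\rm bad}m_{IJ}\le(1-\delta)\sum m_{IJ}.$$
Integrating gives the second assertion. ∎

### Proof of Proposition 2.1

Put $a=d_{k+1}/d_k$ and $b=d_k/d_{k-1}$, so that $a<b$. Take $\alpha=(f^N)^*\omega$ and $t\in[a^N,b^N]$. By log-concavity, the sequence $r\mapsto d_r^Nt^{-r}$ is non-decreasing for $r\le k$ and non-increasing for $r\ge k$.

Write $|u|=\|u\|_\omega$. The symbol $\lesssim$ denotes an inequality up to a factor $e^{o(N)}$, uniform in $t$ and in the classes involved. Constants $C$ depend only on $(X,\omega)$. If $\sigma_r$ is the $r$-th elementary symmetric function, then
$$\int\sigma_r(\mu)\,dV_\omega\le C\int\alpha^r\wedge\omega^{n-r}\lesssim d_r^N.\tag{2}$$

*Upper bound.* Let $u\in H^{k,q}$ have $\omega$-harmonic representative $u_0$, and put $w=(f^N)^*u_0$. Pointwise $|u_0|_\omega\le C|u|$, so $|w|_\alpha\le C|u|$. This gives
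$$|w_{IJ}|^2\le C|u|^2\mu_I\mu_J=C|u|^2\mu_{I\cup J}\,\mu_{I\cap J}.$$
Since $\mu_{I\cap J}\le P_{I\cap J}(t)$ and $|I\cup J|\ge q$, the density (1) is at most
$$C|u|^2\sum_{I,J}\mu_{I\cup J}\,P_{(I\cup J)^c}(t)\le C|u|^2\sum_{r\ge q}t^{n-r}\sigma_r(\mu).$$
Integrating, and using (2) and $q\ge k$, we obtain
$$\Phi_t\big((f^N)^*u\big)\lesssim|u|^2\sum_{r\ge q}t^{q-r}d_r^N\lesssim d_q^N|u|^2.\tag{3}$$

*Lower bound.* Let $v\in H^{n-k,n-q}$, and apply (1) to its $\omega$-harmonic representative. Now $|I^c|=k$ and $P_J(t)\ge t^{n-q}$, so
$$\|v\|^2_{\alpha+t\omega}\le C|v|^2\,t^{q-n}\sum_{r\le k}t^{k-r}\int\sigma_r(\mu)\,dV_\omega\lesssim t^{q-n}d_k^N|v|^2 .$$
By duality, every $u'\in H^{k,q}$ satisfies
$$|u'|^2=\sup_{|v|=1}\Big|\int u'\wedge v\Big|^2\lesssim d_k^N\,\Phi_t(u').$$
For $u\in V$ we have $(d_kd_q)^N|u|^2\lesssim|(f^N)^*u|^2$. Taking $u'=(f^N)^*u$ gives
$$d_q^N|u|^2\lesssim\Phi_t\big((f^N)^*u\big)\qquad(u\in V).\tag{4}$$

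*Conclusion.* Consider the Hermitian forms $Q_t(u)=d_q^{-N}\Phi_t((f^N)^*u)$ on $V$, written in a fixed basis. By (3) and (4),
$$\det Q_t=e^{o(N)}\quad\text{uniformly for }t\in[a^N,b^N].\tag{5}$$

Suppose $\dim V>h^{0,q-k}$. By Lemma 2.2, $Q_{2t}\le Q_t$, and $Q_{2t}(u)\le(1-\delta)Q_t(u)$ for some non-zero $u\in V$. Hence $\det Q_{2t}\le(1-\delta)\det Q_t$. Starting from $t=a^N$, we can double $t$ a total of $\lfloor N\log_2(b/a)\rfloor$ times without leaving the interval. The determinant then drops by a factor exponential in $N$, which contradicts (5). ∎

### Periodic points

Suppose that $f$ has positive entropy and no periodic point. Let $d=\max_pd_p>1$. The indices $p$ with $d_p=d$ form an interval $[k,k+m]\subset[1,n-1]$, and $d_k^2>d_{k-1}d_{k+1}$.

As in the threefold argument of [CPX], we use the holomorphic Lefschetz formula with coefficients [AB]. For $\Omega_X^k$ it gives
$$\sum_q(-1)^q\operatorname{tr}\big((f^N)^*\mid H^{k,q}(X)\big)=0\qquad(N\ge1).$$
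So every eigenvalue has the same total multiplicity for $q$ even as for $q$ odd. There is an eigenvalue of modulus $d$ on $H^{k,k}$, and hence on some $H^{k,q}$ with $q-k$ odd. Dinh's inequality forces $d_q=d$, so $k<q\le k+m$.

Proposition 2.1 now gives $h^{q-k,0}=h^{0,q-k}>0$, where $q-k$ is odd and at most $m\le n-2$. This proves the first assertion of Theorem B.

*Proof of Corollary E.* By [JW, §2], a power of the automorphism lifts to a finite étale cover that is a product of a torus and strict Calabi–Yau manifolds. The lift is diagonal and wild on each factor, and it has zero entropy on the torus. By the assertion just proved, it has zero entropy on the other factors. ∎

## 3. Free groups, and manifolds with $c_1=0$

By the Tits alternative for compact Kähler manifolds [CWZ, D2], a non-amenable group of automorphisms contains a non-abelian free group. **From now on $\Gamma$ is a non-abelian free group.** To *shrink* $\Gamma$ is to replace it by a non-abelian subgroup.

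Finite-index subgroups and non-trivial normal subgroups of $\Gamma$ are non-abelian. So any homomorphism from $\Gamma$ to a virtually solvable group becomes trivial after shrinking.

After shrinking, an action lifts to any given finite étale cover. Indeed, there are finitely many covers of each degree, so the elements of a finite-index subgroup admit lifts, and we lift a free basis of that subgroup. A lift of a free action is free.

**Lemma 3.1.** *Let $\Gamma$ act on a compact Kähler manifold $X$. After shrinking, either every element has a fixed point, or every non-trivial element has positive entropy.*

*Proof.* Suppose first that the action on $H^*(X,\mathbf Q)$ has non-trivial kernel, and shrink to that kernel. By [F, L], the group of automorphisms fixing a Kähler class has finitely many components. Its identity component is an extension of a torus by a connected linear algebraic group $L$ acting meromorphically on $X$. After shrinking, $\Gamma$ acts through $L$. Each element of $L$ lies in a Borel subgroup, which has a fixed point by the Kähler version of Borel's theorem [F, L].

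Otherwise $\Gamma$ embeds in $\mathrm{GL}(H^*(X,\mathbf Z)/\text{torsion})$. After passing to finite index, its Zariski closure is connected. Let $G$ be the adjoint semisimple quotient of this closure. It is a non-trivial $\mathbf Q$-group. The image of $\Gamma$ in $G(\mathbf R)$ is Zariski dense and lies in an arithmetic subgroup, so $G(\mathbf R)$ is non-compact.

A Zariski dense subgroup of a non-compact semisimple real algebraic group contains a free Schottky subgroup of rank two, in which every non-trivial element has non-trivial hyperbolic Jordan component [Ben, §4]. Lift its two generators to $\Gamma$. No non-trivial element of the group they generate is quasi-unipotent on cohomology. By Kronecker's theorem, each has spectral radius greater than $1$, and hence positive entropy. ∎

Lemma 3.1 and the first assertion of Theorem B give the second assertion of Theorem B.

*Proof of Theorem C(1).* Write $S=\prod S_i$, with each $S_i$ strict Calabi–Yau or irreducible symplectic. The subgroup $\operatorname{Aut}(A)\times\prod\operatorname{Aut}(S_i)$ has finite index in $\operatorname{Aut}(A\times S)$ [Bea, §3]. So, after shrinking, $\Gamma$ acts freely and diagonally on $A\times\prod S_i$.

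Each $S_i$ satisfies the hypothesis of Theorem B. Apply Lemma 3.1 to each $S_i$ in turn. After that, every $\gamma\in\Gamma$ has a periodic point on every $S_i$, hence on $S$. If some $\gamma\ne1$ fixed a point of $A$, a non-trivial power of $\gamma$ would fix a point of $A\times S$. So $\Gamma$ acts freely on $A$, and $\dim A\ge3$ by Theorem CPX. ∎

We also need to know which tori occur in Theorem CPX. Write $L_f$ for the linear part of an automorphism $f$ of a torus.

**Lemma 3.2.** *Let $\Gamma$ act freely on a three-dimensional torus $T$, and let $f\in\Gamma$ have positive entropy. Then $E=T/(L_f-1)T$ is an elliptic curve, and $T$ is isogenous to $E^3$.*

Such an $f$ exists by Lemma 3.1. Conversely, every torus isogenous to $E^3$ covers $E^3$, so it carries a free action of a non-abelian free group.

*Proof.* Since $f$ has no fixed point, $1$ is an eigenvalue of $L_f$ on $\mathbf C^3$. Since $|\det L_f|=1$ and the entropy is positive, the other two eigenvalues satisfy $|\lambda|>1>|\lambda'|$. So $B=(L_f-1)T$ is a two-dimensional subtorus.

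Let $B_0$ be the identity component of $\bigcap_{\gamma\in\Gamma}L_\gamma(B)$. It is not an elliptic curve, because $L_f$ would act on it by $\lambda$ or $\lambda'$. If $B_0=B$, then $\Gamma$ acts on $E$, trivially after shrinking. It then acts freely on a two-dimensional fibre, contrary to Theorem CPX.

So $B_0=0$. Finitely many of the quotients $T/L_\gamma(B)\simeq E$ therefore define a homomorphism $T\to E^r$ with finite kernel. Hence $T$ is isogenous to $E^3$. ∎

## 4. Two geometric tools

The first tool is a theorem of Nakayama and Zhang [NZ, Theorem A and Corollary 2.4].

**(NZ)** *If $X$ is compact Kähler and $H^0(X,mK_X)\ne0$, then $\operatorname{Aut}(X)$ has finite image in $\mathrm{PGL}(H^0(X,mK_X))$.*

The second is a variant of an argument used for wild automorphisms in [OZ, JW].

**Lemma 4.1.** *Let $\Gamma$ act freely on a uniruled compact Kähler manifold $X$. Suppose that no proper $\Gamma$-invariant analytic subset contains a rational curve. Then the maximal rationally connected fibration is an equivariant submersion $X\to Y$, with simply connected fibres, onto a non-uniruled compact Kähler manifold. The action on $Y$ is free.*

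*Proof.* The fibration is almost holomorphic [C], and its base is not uniruled [GHS]; see [CH, Remark 6.10] for the Kähler case. Let $Y$ be the compact irreducible subspace of the cycle space of $X$ whose general point is a general fibre. Let $U\subset Y\times X$ be the incidence variety. The construction is canonical, so $\Gamma$ acts on $Y$ and $U$. The projection $p:U\to X$ is bimeromorphic.

Every cycle parametrized by $Y$ contains a rational curve. Indeed, the rational curves of $X$ lie in countably many compact analytic families of $1$-cycles with rational components. For each family, the cycles of $Y$ containing one of its members form a closed analytic subset of $Y$. By Baire's theorem, one of these subsets is all of $Y$.

Let $Y^\circ\subset Y_{\rm reg}$ be the largest open set over which $p$ is a local isomorphism and $U\to Y$ is a submersion. It is invariant and Zariski open, and it is non-empty because the fibration is almost holomorphic. The cycles parametrized by $Y\setminus Y^\circ$ sweep out a proper invariant analytic subset of $X$. By hypothesis this subset contains no rational curve, so $Y^\circ=Y$.

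Thus $p$ is an isomorphism and $X\to Y$ is a submersion, say of relative dimension $r$. Integrating the $(r+1)$-st power of a Kähler form along the fibres gives a Kähler form on $Y$.

Every fibre $F$ is a Kähler deformation of a rationally connected manifold. So $F$ is simply connected and $H^i(F,\mathcal O_F)=0$ for $i>0$. By the holomorphic Lefschetz formula, every automorphism of $F$ has a fixed point. An element fixing a point of $Y$ therefore fixes a point of $X$. ∎

## 5. Proof of Theorem A

Let $\Gamma$ act freely on a compact Kähler fourfold $M$. In this section, *invariant* means invariant under some non-abelian subgroup of $\Gamma$, to which we then shrink. We use the following fact repeatedly.

**(∗)** *Every non-empty proper invariant analytic subset of $M$ is a disjoint union of smooth three-dimensional tori.*

Indeed, a non-empty invariant subset of dimension at most $2$ would contain an invariant submanifold, obtained by taking iterated singular loci and then a component. This contradicts Theorem CPX. So every proper invariant subset has empty singular locus, and Theorem CPX applies to its components.

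### Case 1: $M$ is uniruled

Tori contain no rational curves, so Lemma 4.1 applies by (∗). The base $Y$ has dimension at most $3$ and carries a free action. By Theorem CPX and Lemma 3.2, it is a torus isogenous to some $E^3$. The fibres are projective lines, and we are in case (1).

### Case 2: $M$ is not uniruled and has a non-constant invariant meromorphic function

The indeterminacy locus of the function is empty by (∗). Stein factorization gives a map $g:M\to C$ onto a smooth curve, with connected fibres. After shrinking, $\Gamma$ preserves every fibre. By (∗), $g^*c=m_cF_c$ for each $c\in C$, where $F_c$ is a smooth three-dimensional torus.

*Removing multiple fibres.* Near $F_c$, the normalized base change by an $m_c$-th root of a local coordinate is étale over $M$, and is a submersion over the new disc. Its central fibre is a connected étale cover of $F_c$, on which the deck group acts by translations. It follows that the sheaves $R^ig_*\mathbf R$ are local systems on all of $C$.

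Give $C$ the orbifold structure with multiplicities $m_c$. For a general fibre $F$ there is the usual exact sequence
$$\pi_1(F)\to\pi_1(M)\to\pi_1^{\rm orb}(C)\to1 .$$
Finite orbifold covers of $C$ induce finite étale covers of $M$, which again fall under Case 2.

We claim that $\pi_1^{\rm orb}(C)$ is infinite. If not, we may pass to a cover and assume that it is trivial. Then $C=\mathbf P^1$, the local systems are constant, and $\pi_1(F)\to\pi_1(M)$ is onto. A Kähler class satisfies hard Lefschetz on the fibres, so the Leray spectral sequence degenerates by Deligne's criterion [De]. Hence $H^1(M,\mathbf R)\to H^1(F,\mathbf R)$ is onto, and $\mathbf Z^6=\pi_1(F)\to\pi_1(M)$ is an isomorphism.

The Albanese map then restricts to an isomorphism on the general fibre. So $M\to\mathbf P^1\times\operatorname{Alb}(M)$ is bimeromorphic and $M$ is uniruled. This contradiction proves the claim.

The orbifold $C$ therefore has a finite cover of genus at least $1$ without orbifold points. Replacing $M$ by the induced cover, we may assume that $g$ is a submersion.

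*Isotriviality.* Choose $f\in\Gamma$ with positive entropy on one fibre. It has positive entropy on every fibre, because it acts on the local system $R^1g_*\mathbf Z$. By Lemma 3.2, $F_c$ is isogenous to $E_c^3$, where $E_c=F_c/(L_f-1)F_c$. The groups $H_1(E_c,\mathbf Z)$ form a variation of Hodge structure on $C$. So $c\mapsto j(E_c)$ is a holomorphic function on a compact curve, and is constant.

Only countably many complex structures on $\mathbf R^6/\mathbf Z^6$ give a torus in a fixed isogeny class. The local period maps of $g$ are therefore constant, and $g$ is a holomorphic fibre bundle by the Fischer–Grauert theorem. Call its fibre $T$.

The monodromy on $H_1(T,\mathbf Z)$ preserves the complex structure and a Kähler class, so it is finite. After a further finite étale base change, $g$ is a principal $T$-bundle, and $K_M=g^*K_C$.

If $C$ has genus at least $2$, we are in case (3). If $C$ has genus $1$, then $c_1(M)=0$. In Theorem C(1) we then have $\dim S\le1$, so $S$ is a point, and we are in case (2).

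### Case 3: $M$ is not uniruled and has no non-constant invariant meromorphic function

By Theorem B, $h^{1,0}(M)>0$. Let $a:M\to A$ be the Albanese map.

The map $a$ is onto. Otherwise, by Ueno's theorem [U, §10], the quotient of $a(M)$ by its connected stabilizer would be a positive-dimensional variety of general type. The group $\Gamma$ would act on it through a finite group, giving a non-constant invariant meromorphic function.

Similarly, $M$ has no equivariant map onto an elliptic curve, because the automorphism group of such a curve is solvable. In particular $\dim A\ge2$.

**Claim.** *Every invariant irreducible divisor $D\subset M$ maps onto $A$.*

Suppose not. Since $D$ is a torus, $a(D)$ is a translate of a proper subtorus $B$. The equivariant surjection $\beta:M\to A'=A/B$ contracts $D$ to a fixed point $o$. By the previous paragraph, $\dim A'\ge2$.

Write $\mathfrak m_o\cdot\mathcal O_M=\mathcal O_M(-rD)\cdot\mathcal J$, where $r\ge1$ and $\mathcal J$ does not vanish identically on $D$. The zero set of $\mathcal J$ meets $D$ in an invariant subset of dimension at most $2$, which is empty by (∗). So the invariant line bundle $N=\mathcal O_D(-rD)$ is generated by the pull-backs of local coordinates at $o$.

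A globally generated line bundle on a torus is the pull-back of an ample bundle on a canonically determined quotient torus $D'$. The automorphisms of $D'$ preserving an ample class form a virtually abelian group. After shrinking, $\Gamma$ preserves the fibres of $D\to D'$. By (∗), $D'$ is a point, so $N$ is trivial.

Consequently, for some local coordinate $z$ at $o$, the function $z\circ\beta$ has divisor exactly $rD$ near $D$. It is then a proper map from a neighbourhood of $D$ to a small disc. The other coordinates of $\beta$ are constant on the compact connected components of its fibres. So $\beta$ has rank at most $1$ near $D$. This contradicts the surjectivity of $\beta$ and proves the claim.

The critical values of $a$ form a proper invariant analytic subset of $A$. By (∗) and the claim, its preimage is empty. So $a$ is a submersion, and its fibres are connected by the universal property of $A$.

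A general fibre $F$ has dimension at most $2$ and is not uniruled, so $\kappa(F)\ge0$. For a fibration of a compact Kähler manifold over a torus one has $\kappa(M)\ge\kappa(F)$, by Wang's extension [W] of a theorem of Cao and Păun. On the other hand, (NZ) and the hypothesis of Case 3 give $\kappa(M)\le0$. Thus $\kappa(M)=\kappa(F)=0$.

Choose $m$ with $|mK_M|\ne\emptyset$, and let $\Delta$ be its unique member. It is invariant. Suppose $\Delta\ne0$. Its components are tori that map onto $A$, so $\Delta|_F$ is a non-zero pluricanonical divisor of $F$ containing no rational curve. But an elliptic curve has no non-zero pluricanonical divisor, and on a Kähler surface with $\kappa=0$ such a divisor is supported on exceptional rational curves.

Hence $\Delta=0$ and $c_1(M)=0$. As before, Theorem C(1) puts us in case (2). ∎

## 6. Proof of Theorem C(2)

Suppose first that $K_M$ is semiample. By (NZ), after shrinking, $\Gamma$ preserves every fibre of the Iitaka fibration. A general fibre $Z$ is smooth with $c_1(Z)=0$, and Theorem C(1) applies to it.

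Now assume $(\mathrm{NV}_d)$ for $5\le d\le n$. Among the irreducible analytic subsets of $M$ preserved by some non-abelian subgroup of $\Gamma$, choose one, $Z$, of least dimension. Shrink $\Gamma$ to such a subgroup. Then no non-abelian subgroup preserves a non-empty proper analytic subset of $Z$. In particular $Z$ is smooth.

Let $Z\to Y$ be given by Lemma 4.1 if $Z$ is uniruled, and let $Y=Z$ otherwise. Then $Y$ is not uniruled and $\Gamma$ acts freely on it. We have $\kappa(Y)\ge0$: this follows from Theorems CPX and A if $\dim Y\le4$, and from the hypothesis otherwise. If $M$ is projective, then $Y$ is Kähler and Moishezon, hence projective.

By (NZ), each pluricanonical divisor of $Y$ is preserved by a finite-index subgroup. It must be zero, by the minimality of $Z$. So $c_1(Y)=0$.

Theorem C(1) gives, after shrinking, a cover $A\times S\to Y$ such that $\Gamma$ acts freely on $A$. Put $Z'=Z\times_Y(A\times S)$. The fibres of the equivariant submersion $Z'\to A$ are differentiable fibre bundles over $S$ with simply connected fibres, so they are simply connected. ∎

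## 7. Proof of Theorem D

We start from the affine groups of Margulis and Drumm–Goldman, in the form used in [CPX, §2.1]. There are $a,b\in\mathrm{SO}_{1,2}(\mathbf Z)$ and a non-empty open set of pairs $(s,t)\in\mathbf R^3\times\mathbf R^3$ for which $x\mapsto ax+s$ and $x\mapsto bx+t$ generate a free group of rank two acting freely on $\mathbf R^3$.

Choose $(s,t)$ rational and conjugate by a homothety. This gives a free group $\Gamma\subset\mathrm{SL}_3(\mathbf Z)\ltimes\mathbf Z^3$ of rank two acting freely on $\mathbf R^3$. Write $\gamma(x)=L_\gamma x+s_\gamma$. For $\gamma\ne1$ we have $s_\gamma\notin\operatorname{im}(L_\gamma-1)$. So there is an integral linear form $\ell_\gamma$ with
$$\ell_\gamma\circ L_\gamma=\ell_\gamma,\qquad\ell_\gamma(s_\gamma)\ne0 .$$

Let $E$ be an elliptic curve and $T=\mathbf Z^3\otimes E=E^3$. Let $\Gamma$ act on $T\times E$ by
$$\gamma(x,z)=(L_\gamma x+s_\gamma\otimes z,\ z).$$
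This action commutes with $-1$. If $\gamma\ne1$ fixes $(x,z)$, then $\ell_\gamma(s_\gamma)z=0$, so $z$ is a torsion point.

Let $p:E\to\mathbf P^1$ be the quotient by $\pm1$. The set $\Sigma=p(E_{\rm tors})$ is countable, so there is $\sigma\in\mathrm{PGL}_2(\mathbf C)$ with $\sigma(\Sigma)\cap\Sigma=\emptyset$. Put
$$B=\{(z_1,z_2)\in E^2:\ p(z_1)=\sigma(p(z_2))\}.$$
The double covers $p$ and $\sigma\circ p$ have disjoint branch loci, so $B$ is a smooth connected curve. At no point of $B$ are both $z_1$ and $z_2$ torsion. Hence the diagonal action of $\Gamma$ on
$$W=\{(x_1,z_1,x_2,z_2)\in(T\times E)^2:\ (z_1,z_2)\in B\}\simeq T\times T\times B$$
is free.

Let $\iota_i$ be the involution of $W$ that changes the sign of $(x_i,z_i)$, and let $G=\langle\iota_1,\iota_2\rangle\simeq(\mathbf Z/2)^2$. The group $G$ commutes with $\Gamma$. The action of $\Gamma$ on $X=W/G$ is free, because $\gamma w\in Gw$ implies $\gamma^2w=w$.

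The fixed loci of $\iota_1$ and $\iota_2$ are smooth, disjoint and $\Gamma$-invariant, and $\iota_1\iota_2$ has no fixed point. Blow up these two loci and divide by $G$. The result is a smooth projective sevenfold $M$ with an equivariant birational morphism $M\to X$. So $\Gamma$ acts freely on $M$.

Resolving quotient singularities does not change the fundamental group [K, Theorem 7.8]. It remains to prove that $\pi_1(X)=1$.

The map $X\to B/G=\mathbf P^1$ has a section, given by $x_1=x_2=0$. Over a Zariski open subset of $\mathbf P^1$ it is a bundle with fibre $T\times T$. Since $X$ is normal, $\pi_1(X)$ is generated by loops in such a fibre and loops in the section. The latter are contractible.

For $y\in B$, consider the map $T\to X$ sending $x$ to the class of $(x,0,y)\in T\times T\times B$. Move $y$ along a path to a point of $B$ fixed by $\iota_1$. This deforms the map into one that factors through the Kummer variety $T/\pm1$, which is simply connected. So the first factor of the fibre has trivial image in $\pi_1(X)$. The same argument with $\iota_2$ treats the second factor. Hence $\pi_1(M)=\pi_1(X)=1$. ∎
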